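\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\hn}{\mathbf H_n}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\av}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A valence inequality for Siegel modular forms]{A valence inequality for Siegel modular forms of degree $n$ and Sturm bounds of optimal order}
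\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant depending only on the degree $n$, how far the Fourier expansion of a non-zero Siegel modular form can vanish, for every arithmetic subgroup of $\Sp_n(\Q)$ and simultaneously at all cusps. The answer is the one predicted by counting dimensions. We prove the same for the Fourier--Jacobi expansion. For example, a form of weight $k$ on the principal congruence subgroup of level $N$ is determined by its coefficients with $\det T\ll_n k^nN^{n+2/(n+1)}$, and this is sharp. As applications we obtain an analogue in all degrees of Petersson's theorem on the span of the first Poincar\'e series, and a description of the effective divisors spanned by the Hodge class and the boundary on a Siegel modular variety of any level.
\end{abstract}

\maketitle

\section{Introduction}

The valence formula says that a non-zero modular form $f$ of weight $k$ on a subgroup $\Gamma\subset\mathrm{SL}_2(\Z)$ of finite index satisfies
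\begin{equation}\label{val1}
\frac1{[\mathrm{SL}_2(\Z):\Gamma]}\sum_{\gamma\in\Gamma\backslash\mathrm{SL}_2(\Z)}\ord_\infty(f|_k\gamma)\le\frac k{12}.
\end{equation}
So the number of initial Fourier coefficients needed to determine $f$ is essentially the dimension of the space. This is usually called the Sturm bound, after its refinement modulo primes \cite{sturm}. Dually, about that many initial Poincar\'e series span the cusp forms, a fact going back to Petersson. We study these questions for the Siegel modular group $\Gamma_n=\Sp_n(\Z)$, $n\ge2$, and the groups commensurable with it.

Our starting point is the work of Das \cite{das}. He estimates the Bergman kernel of the space of Siegel cusp forms through the Poincar\'e series $P_{T,\Gamma}$ at all cusps, and shows that a given finite set of inequivalent ones on $\Gamma_0^{(n)}(N)$ is linearly independent once $k$ is large in terms of the traces. Jiang and Zhang \cite{jz} have since proved the non-vanishing of a single $P_{T,\Gamma_n}$ in a much longer range. Here we ask the complementary question, uniformly in the group: how many Poincar\'e series does it take to span the space?

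\subsection{Orders of vanishing in higher degrees}
For a non-zero modular form $F(Z)=\sum_Ta_F(T)e(\tr TZ)$ of degree $n$, put
\[
\ord_n(F)=\min\{(\det T)^{1/n}:a_F(T)\neq0\},\qquad
\ord_1(F)=\min\{t_{nn}:a_F(T)\neq0\}.
\]
The first measures the vanishing at the zero-dimensional cusp. The second is the index of the first non-zero Fourier--Jacobi coefficient. We set
\[
d_1=n,\qquad d_n=D=n(n+1)/2 .
\]

\subsection{Earlier results}
In level one, Siegel's maximum principle argument gives $\ord_j(F)\ll_nk$ for $j\in\{1,n\}$; see \cite{freitag,klingen}. Good explicit constants are due to Poor and Yuen \cite{py00}, and a version modulo primes in all degrees to Richter and Westerholt-Raum \cite{rw}. The standard way to pass to a subgroup $\Gamma$ is to take the norm $\prod_\gamma F|_k\gamma$, as in \cite{sturm}. This yields the literal analogue of \eqref{val1}:
\begin{equation}\label{norm}
\frac1{[\Gamma_n:\Gamma]}\sum_{\gamma\in\Gamma\backslash\Gamma_n}\ord_j(F|_k\gamma)\ll_nk .
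\end{equation}
Explicit bounds for paramodular groups of degree two are in \cite{py15,bpy}.

For special groups such as $\Gamma_0^{(n)}(N)$, one gets the right order of magnitude by applying \eqref{norm} to a suitable conjugate. In general \eqref{norm} is far weaker than what counting dimensions suggests. For the principal congruence subgroup $\Gamma^{(n)}(N)$ it gives $\ord_n(F)\ll kN^{D+1}$ and $\ord_1(F)\ll kN^{2n}$, whereas the dimension count suggests $kN^{1+1/D}$ and $kN^2$.

\subsection{Main results}
We show that the first moment in \eqref{norm} can be replaced by the $d_j$-th moment. Throughout, $n\ge2$ and $j\in\{1,n\}$.

\begin{thm}[Valence inequality]\label{main}
Let $\Gamma\subset\Gamma_n$ be any subgroup of finite index, $k\ge1$, and $0\neq F\in M_k(\Gamma)$. Then
\[
\frac1{[\Gamma_n:\Gamma]}\sum_{\gamma\in\Gamma\backslash\Gamma_n}\ord_j(F|_k\gamma)^{d_j}\ll_nk^{d_j}.
\]
\end{thm}

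Up to the constant, this is the only constraint on how much a form can vanish at the cusps. Let $P=P_j$ be the Siegel parabolic subgroup if $j=n$ and the Klingen parabolic subgroup if $j=1$.

\begin{thm}[Converse]\label{conv}
There is $c_n>0$ with the following property. Let $N\ge3$, and let $t\ge0$ be a function on the finite set $\Gamma^{(n)}(N)\backslash\Gamma_n/P(\Z)$ such that the mean of $t^{d_j}$ is at most $c_n$. Then for all sufficiently large $k$ divisible by $n+1$, there is $0\neq F\in S_k(\Gamma^{(n)}(N))$ with $\ord_j(F|_k\gamma)\ge k\,t(\gamma)$ for all $\gamma\in\Gamma_n$.
\end{thm}

In particular the exponent $d_j$ in Theorem~\ref{main} cannot be increased.

For an arithmetic subgroup $\Gamma\subset\Sp_n(\Q)$, not necessarily inside $\Gamma_n$, put
\[
I_j(\Gamma)=\frac{\vol(\Gamma\backslash\hn)}{\vol\big((\Gamma\cap P)\backslash\{Z:y(Z)>1\}\big)},
\]
where $y$ is the height function \eqref{height}. This is the covolume divided by the width of the cusp. If $\Gamma\subset\Gamma_n$, then $I_j(\Gamma)\asymp_n[\Gamma_n:\Gamma]/[P(\Z):P(\Z)\cap\Gamma]$.

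\begin{thm}[Sturm bound]\label{sturm}
For every arithmetic subgroup $\Gamma\subset\Sp_n(\Q)$,
\[
\sup_{k\ge1}\ \sup_{0\ne F\in M_k(\Gamma)}\frac{\ord_j(F)}k\ \asymp_n\ I_j(\Gamma)^{1/d_j}.
\]
Thus there is a constant $C_n$ such that every $F\in M_k(\Gamma)$ is determined by its Fourier coefficients with
\begin{equation}\label{range}
\det T\le C_nk^nI_n(\Gamma)^{2/(n+1)},
\end{equation}
and also by its Fourier--Jacobi coefficients of index at most $C_nkI_1(\Gamma)^{1/n}$.
\end{thm}

For $\Gamma^{(n)}(N)$ one has $I_n\asymp_nN^{D+1}$ and $I_1\asymp_nN^{2n}$, which confirms both predictions above. For the paramodular group of degree two and prime level $p$ one has $I_2\asymp p^2$, so \eqref{range} reads $\det T\ll k^2p^{4/3}$.

\subsection{Applications}

\begin{cor}[Poincar\'e series]\label{poin}
Let $\Gamma\subset\Gamma_n$ have finite index and let $k\ge2n+2$. The series $P_{T,\Gamma}$ with $T$ in the range \eqref{range} span $S_k(\Gamma)$. If the translations in $\Gamma$ form a multiple of $\mathrm{Sym}_n(\Z)$, as for $\Gamma^{(n)}_0(N)$, $\Gamma^{(n)}_1(N)$ and $\Gamma^{(n)}(N)$, then up to scalars there are only $O_n([\Gamma_n:\Gamma]k^D)$ of these series.
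\end{cor}

The last quantity is the order of magnitude of $\dim S_k(\Gamma)$ for large even $k$.

Next consider the partial compactification of $\Gamma^{(n)}(N)\backslash\hn$, $N\ge3$, by degenerations of torus rank one. Let $\lambda$ be its Hodge class and $B_\fc$ its boundary divisors.

\begin{cor}[Effective divisors]\label{cone}
Let $t_\fc\ge0$ be rational. The class $\lambda-N\sum_\fc t_\fc B_\fc$ is $\Q$-effective if the mean of $t_\fc^n$ is at most $c_n$, and only if this mean is $O_n(1)$.
\end{cor}

\subsection{The method}
We study $u=k^{-1}\log(\det(Y)^{k/2}|F|)$, the normalized logarithm of the function that appears in the sup-norm problem. The proof combines three facts, each uniform in the level.
\begin{enumerate}
\item If $F$ vanishes to high order at a cusp, then $u$ drops steeply as one moves up in a large horoball at that cusp. This is a local form of Siegel's argument.
\item By property (T), $u$ stays within $O_n(1)$ of its median on most of the quotient.
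\item Horoballs whose total volume equals the volume of the quotient are spread over a positive proportion of it.
\end{enumerate}
The third fact is the main point. We prove it by removing the poles of an Eisenstein series with a differential operator independent of the level, and then interpolating between $L^1$ and $L^2$. It is related to the random Minkowski theorem of Athreya and Margulis \cite{am}, to the second moment formula of Kelmer and Yu \cite{ky}, and to the use of spectral information for optimal covering in \cite{gk}. The second fact rests on the truncation argument familiar from the work of De Giorgi and Moser.

\subsection{Scope of the results}
Taking powers of $F$ extends Theorem~\ref{main} to half-integral weights and to characters of finite order. The proof is analytic and gives nothing modulo primes, and we have not computed the constants. For $n=2$ all boundary components are covered; for $n\ge3$ we do not treat the intermediate ones. The conjectures in \cite{das} on sup-norms of individual eigenforms and on the non-vanishing of every Poincar\'e series are not settled here.

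\section{Notation and preliminaries}

Implied constants depend only on $n$. We fix $j\in\{1,n\}$ and write $d=d_j$, $\ord=\ord_j$, $e(z)=e^{2\pi iz}$. For background we refer to \cite{freitag,klingen}.

\subsection{The height function}
For $Z=X+iY\in\hn$ define
\begin{equation}\label{height}
\begin{aligned}
y(Z)&=(\det Y)^{1/n},& Y^\sharp&=Y&&(j=n),\\
y(Z)&=1/(Y^{-1})_{nn},& Y^\sharp&=\mathrm{diag}(0,\dots,0,y(Z))&&(j=1).
\end{aligned}
\end{equation}
For $g\in P(\Q)$ with $\GL_j$-component $A$, put $\theta(g)=|\det A|^{2/j}$. If $j=n$, then $g$ acts by $Z\mapsto AZA^t+S$. If $j=1$, it sends $z_{nn}$ to $A^2z_{nn}$ plus a function of the other entries, and it transforms those entries among themselves. It follows that
\begin{equation}\label{scale}
y(gZ)=\theta(g)\,y(Z),\qquad \ord(F|_kg)=\theta(g)\ord(F).
\end{equation}
The character $\theta$ is trivial on arithmetic subgroups of $P(\Q)$. We also have
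\begin{equation}\label{super}
\ord(F_1F_2)\ge\ord(F_1)+\ord(F_2),
\end{equation}
by Minkowski's determinant inequality when $j=n$.

For $\tau\in\mathbf H_1$ put
\[
\rho_\tau(Z)=Z+(\tau-i)Y^\sharp .
\]
This is a bijection of $\hn$ commuting with $P(\Z)$, and $y\circ\rho_\tau=\im(\tau)\,y$. It multiplies $\det Y$ by $\im(\tau)^j$, and its Euclidean Jacobian is $\im(\tau)^{j(j+1)/2}$. So for the invariant measure $\det(Y)^{-n-1}dX\,dY$,
\begin{equation}\label{jac}
\vol(\rho_\tau\Omega)=\im(\tau)^{-d}\vol(\Omega).
\end{equation}

\subsection{Cusps}
Every arithmetic subgroup of $\Sp_n(\Q)$ contains $\Gamma(N)=\Gamma^{(n)}(N)$ for some $N\ge3$ \cite{bms}. Put
\[
\cX=\Gamma(N)\backslash\hn,\qquad \cC=\Gamma(N)\backslash\Gamma_n/P(\Z),\qquad P(N)=P(\Z)\cap\Gamma(N).
\]
Let $\mu$ be the invariant probability measure on the manifold $\cX$, and let $\av$ denote the mean over $\cC$. Since $\Gamma(N)$ is normal,
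\begin{equation}\label{index}
|\cC|\cdot[P(\Z):P(N)]=[\Gamma_n:\Gamma(N)].
\end{equation}
Choose representatives $\gamma_\fc\in\Gamma_n$ for $\fc\in\cC$, and form the covering
\[
\pi\colon\cY=\cC\times(P(N)\backslash\hn)\longrightarrow\cX,\qquad(\fc,Z)\mapsto\gamma_\fc Z .
\]
We lift $\mu$ to $\cY$. For a function $\varphi$ on $\cY$, let $E\varphi$ be its sum over the fibres of $\pi$. Then
\begin{equation}\label{unfold}
\int_\cX h\cdot E\varphi\,d\mu=\int_\cY(h\circ\pi)\,\varphi\,d\mu .
\end{equation}
We apply $E$ only to functions of the form $\varphi(\fc,Z)=\varphi_\fc(y(Z))$, which we call \emph{radial}. For these,
\begin{equation}\label{radial}
E\varphi(Z)=\sum_{\gamma\in\Gamma_n/P(\Z)}\varphi_{\fc(\gamma)}(y(\gamma^{-1}Z)),\qquad
\int_\cY\varphi\,d\mu=\kappa\,\av\int_0^\infty\varphi_\fc(y)\,y^{-d}\frac{dy}y .
\end{equation}
Here $\fc(\gamma)$ is the class of $\gamma$. The second formula follows from \eqref{jac}, and by \eqref{index} the constant $\kappa>0$ depends only on $n$ and $j$.

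\subsection{Eisenstein series}\label{eis}
For $f\colon\cC\to\mathbf C$ and $\re s>d$, let $E(f,s)$ be the image under $E$ of the radial function $f(\fc)y^s$. It continues meromorphically in $s$. We use three known facts.

\begin{enumerate}
\item[(E1)] In $\re s\ge d/2$, the poles of $E(f,s)$ are simple and lie in $\Sigma=\frac14\Z\cap(d/2,d]$.
\item[(E2)] For any continuous family $f_\xi\colon\cC\to\mathbf C$ and any $U>0$,
\[
\Big\|\int_{-U}^UE(f_\xi,d/2+i\xi)\,d\xi\Big\|_{L^2(\cX)}^2\ll\int_{-U}^U\av|f_\xi|^2\,d\xi .
\]
\item[(E3)] For fixed $N$ there are $A>0$ and an entire function $q\not\equiv0$ such that $q(s)$ and $q(s)E(f,s)(Z)$ are entire of order at most $A$, for all $f$ and $Z$.
\end{enumerate}

To match the references, pass to the ad\`eles. By strong approximation, $f(\fc)y^s$ is a finite sum of standard sections, spherical at infinity, of the representations induced from the characters $\chi(\det)|\det|^{2s/j}$ of $P$ (unnormalized induction). Here $\chi$ runs over Dirichlet characters modulo $N$. The squared norm of this section on the maximal compact subgroup is $\av|f|^2$, and the unitary axis is $\re s=d/2$.

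Fact (E2) is Langlands' inner product formula for wave packets on the unitary axis \cite[Ch.~VI]{mw}. The constant depends only on the Haar measures on the ad\`ele groups, and hence not on $N$. Fact (E3) is M\"uller's theorem that Eisenstein series have finite order \cite{muller}; we use it only qualitatively.

For $j=n$, fact (E1) is the theorem of Kudla and Rallis \cite{kr90}, \cite[\S1]{kr94}. In the variable $s'=2s/n-(n+1)/2$, it says that the Siegel Eisenstein series of any standard section has at most simple poles in $\re s'\ge0$, all in $\frac12\Z\cap(0,\frac{n+1}2]$. For $j=1$, the series is a sum over primitive vectors in $\Z^{2n}$. Its $\chi$-component times $L(2s,\chi)$ is an Epstein zeta function with periodic coefficients, whose only possible pole is a simple one at $s=n$. Since $L(2s,\chi)\neq0$ for $\re s\ge n/2$, (E1) follows.

\section{Horoballs in congruence covers}

Fix $0\le\omega\in C_c^\infty(\R_{>0})$ supported in $[1,\sqrt2]$. Put $\psi=\omega*\omega$, where
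\[
(\omega*\varphi)(y)=\int_0^\infty\omega(x)\varphi(y/x)\,\frac{dx}x .
\]
Then $\psi$ is supported in $[1,2]$. We scale $\omega$ so that $\kappa\int\psi(y)y^{-d}dy/y=1$. For $b\colon\cC\to\R_{>0}$, let $\psi_b$ be the radial function $\psi(b_\fc y)$. By \eqref{unfold} and \eqref{radial}, $E\psi_b$ has mean $\av\,b^d$. Define $p\in(1,2)$ by
\[
\frac1p=1-\frac1{8d}.
\]

\begin{prop}\label{cover}
For all $N\ge3$ and all $b\colon\cC\to\R_{>0}$, with $m=\av\,b^d$,
\[
\|E\psi_b-m\|_{L^p(\cX)}\ll m^{1/p}.
\]
\end{prop}

Put $\cD=y\,\partial/\partial y$ and $R(s)=\prod_{\sigma\in\Sigma}(s-\sigma)$. The polynomial $R$ does not depend on $N$.

\begin{lem}\label{L2}
Let $\varphi$ be radial, with each $\varphi_\fc\in C_c^\infty(\R_{>0})$. Then
\[
\|E(R(\cD)\varphi)\|_{L^2(\cX)}\ll\|R(\cD)\varphi\|_{L^2(\cY)}.
\]
\end{lem}

\begin{proof}
Let $\widehat\varphi_\fc(s)=\int_0^\infty\varphi_\fc(y)y^{-s}dy/y$. By Mellin inversion,
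\[
E(R(\cD)\varphi)=\frac1{2\pi i}\int_{\re s=d+1}R(s)E(\widehat\varphi(s),s)\,ds .
\]
Fix an integer $l>A$. For $0<\varepsilon\le1$, let $\Phi_\varepsilon$ be the same integral with the extra factor
\[
g_\varepsilon(s)=\exp\big(-\varepsilon(s-d/2)^{4l}\big).
\]
This factor is bounded on $d/2\le\re s\le d+1$ uniformly in $\varepsilon$. Hence $\Phi_\varepsilon\to E(R(\cD)\varphi)$ pointwise as $\varepsilon\to0$.

By (E1), the integrand is holomorphic on this strip. By (E3) and the minimum modulus theorem for $q$, there are heights $U_\nu\to\infty$, independent of $Z$, such that the integrals over the segments $\im s=\pm U_\nu$ of the strip tend to zero. Thus $\Phi_\varepsilon$ is the pointwise limit of the integrals over $\re s=d/2$, $|\im s|\le U_\nu$.

On that line $0<g_\varepsilon\le1$. So by (E2), Plancherel's theorem and \eqref{radial}, the squared $L^2$-norms of these integrals are
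\[
\ll\int_\R\av\big|(R\widehat\varphi)(d/2+i\xi)\big|^2d\xi\ll\|R(\cD)\varphi\|^2_{L^2(\cY)}.
\]
Apply Fatou's lemma, first as $\nu\to\infty$ and then as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
\emph{Step 1: interpolation.} Put $\omega_R=R(\cD)\omega$, and consider the operator $\varphi\mapsto E(\omega_R*\varphi)$ on radial functions. Convolution with $\omega_R$ is bounded on $L^1$ and on $L^2$ of the measure $y^{-d}dy/y$. By \eqref{unfold}, our operator has norm $O(1)$ from $L^1(\cY)$ to $L^1(\cX)$. Since $\omega_R*\varphi=R(\cD)(\omega*\varphi)$, Lemma~\ref{L2} shows that it also has norm $O(1)$ from $L^2(\cY)$ to $L^2(\cX)$. The Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|E(\omega_R*\varphi)\|_{L^p(\cX)}\ll\|\varphi\|_{L^p(\cY)}
\end{equation}
for all radial $\varphi\in L^1\cap L^p$.

\emph{Step 2: inverting $R(\cD)$.} Define
\[
\eta(y)=\frac1{2\pi i}\int_{\re s=d+1}\frac{\widehat\omega(s)(1-2^{s-d})}{R(s)}\,y^s\,ds .
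\]
Then $R(\cD)\eta=\omega(y)-2^{-d}\omega(2y)$, and therefore
\[
(\omega_R*\eta)(y)=\psi(y)-2^{-d}\psi(2y).
\]
Moving the contour to the right shows that $\eta(y)=O(y^{d+1})$ as $y\to0$. The integrand has no pole at $s=d$, and its other poles are simple and at most $d-\frac14$. Moving the contour to the left therefore gives $\eta(y)=O(y^{d-1/4})$ as $y\to\infty$. Since $p(d-\frac14)<d$, the function $\eta$ lies in $L^1\cap L^p$ for the measure $y^{-d}dy/y$.

We apply \eqref{RT} to $\varphi_\fc(y)=\eta(b_\fc y)$. By \eqref{radial}, $\|\varphi\|_p^p\ll m$. Hence
\begin{equation}\label{step}
\|E\psi_b-2^{-d}E\psi_{2b}\|_p\ll m^{1/p}.
\end{equation}

\emph{Step 3: summation.} Put $\Psi_\nu=2^{-\nu d}E\psi_{2^\nu b}$ for $\nu\ge0$. By \eqref{step} with $2^\nu b$ in place of $b$,
\[
\|\Psi_\nu-\Psi_{\nu+1}\|_p\ll2^{-\nu d}(2^{\nu d}m)^{1/p}=2^{-\nu/8}m^{1/p}.
\]
So $\Psi_\nu$ converges in $L^p$ to a function at distance $O(m^{1/p})$ from $\Psi_0=E\psi_b$.

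It remains to identify the limit, for fixed $N$ and $b$. The measure $\Psi_\nu\,d\mu$ has mass $m$. It is a fixed average of closed orbits of the unipotent radical of $P$, translated by a sequence of central elements of the Levi subgroup that expands these orbits. Such translates become equidistributed in $\cX$, by mixing (see \cite[\S2]{km}). The limit is therefore the constant $m$.
\end{proof}

\begin{rmk}
By Chebyshev's inequality, $E\psi_b$ vanishes only on a set of measure $O(m^{1-p})$. So any family of horoballs at the cusps, of total volume $m\vol(\cX)$, covers all but a proportion $O(m^{1-p})$ of $\cX$.
\end{rmk}

\section{Proof of Theorem~\ref{main}: upper bounds}

The average in Theorem~\ref{main} does not change when $\Gamma$ is replaced by a subgroup $\Gamma(N)$. We may also multiply $F$ by a fixed non-zero cusp form on $\Gamma_n$. This adds $O(1)$ to the weight and, by \eqref{super}, decreases no order. So let $0\neq F\in S_k(\Gamma(N))$, and put
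\[
t_\fc=\ord(F|_k\gamma_\fc)>0,\qquad t_*=(\av\,t_\fc^d)^{1/d}.
\]
We must show that $t_*\ll k$. Consider the function
\[
u=\frac1k\log\big(\det(Y)^{k/2}|F(Z)|\big)\colon\cX\to[-\infty,\infty).
\]
Let $a\in\R$ be a median of $u$, and put $v=\max(u-a,0)$.

\subsection{Concentration around the median}

\begin{lem}\label{conc}
For $r\ge2$ and $L>0$ one has $\|v\|_r\ll r$ and $\mu\{u\le a-L\}\ll1/L$.
\end{lem}

\begin{proof}
Let $\Delta$ be the Laplace--Beltrami operator of the invariant K\"ahler metric. Away from the zeros of $F$, the function $\log|F|$ is pluriharmonic. So $\Delta u=\frac12\Delta\log\det Y=-c$ there, with $c=c(n)>0$. As $F$ is a cusp form, the sets $\{u\ge x\}$ are compact, and they avoid the zeros of $F$. Integration by parts therefore gives
\begin{equation}\label{parts}
\int\beta'(u)|\nabla u|^2d\mu=c\int\beta(u)\,d\mu
\end{equation}
for every continuous, piecewise $C^1$ function $\beta$ that vanishes near $-\infty$.

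The group $\Sp_n(\R)$ has property (T) for $n\ge2$ \cite{bhv}. Hence the spectral gap of $\Delta$ on $\cX$ is bounded below in terms of $n$ alone. Let $h$ be Lipschitz and constant outside a compact set, and suppose that it vanishes on a set of measure at least $\frac12$. Then $(\int h)^2\le\frac12\int h^2$, so the spectral gap gives
\begin{equation}\label{poincare}
\int h^2d\mu\ll\int|\nabla h|^2d\mu .
\end{equation}

First take $h=v^{r/2}$ in \eqref{poincare} and $\beta(x)=\max(x-a,0)^{r-1}$ in \eqref{parts}. We get
\[
\|v\|_r^r\ll r^2\int v^{r-2}|\nabla v|^2d\mu=\frac{cr^2}{r-1}\int v^{r-1}d\mu\ll r\|v\|_r^{r-1}.
\]
Next take $\beta(x)=\min(L,\max(x-a+L,0))$ and $h=L-\beta(u)$, which vanishes where $u\ge a$. Then
\[
L^2\mu\{u\le a-L\}\le\int h^2d\mu\ll\int\beta'(u)|\nabla u|^2d\mu\le cL.\qedhere
\]
\end{proof}

\subsection{Decay towards a cusp}
We pull $u$ and $v$ back to $\cY$, where $\rho_\tau$ acts on the second coordinate. Let $d\mathsf P(x)=dx/(\pi(1+x^2))$ be the Poisson measure on $\R$.

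\begin{lem}\label{drop}
At every point $(\fc,Z)\in\cY$,
\[
u\circ\rho_{2i}\le\int_\R u\circ\rho_{x+i}\,d\mathsf P(x)+n-\frac{2\pi t_\fc\,y(Z)}k .
\]
\end{lem}

\begin{proof}
Put $G=F|_k\gamma_\fc$ and $\alpha=t_\fc\,y(Z)$. If $a_G(T)\ne0$, then $\tr TY^\sharp\ge\alpha$. For $j=1$ this is the definition of $t_\fc$, and for $j=n$ it follows from $\tr TY\ge n\det(TY)^{1/n}$. Hence
\[
g(\tau)=G(\rho_\tau Z)\,e(-\alpha(\tau-i))=\sum_Ta_G(T)e(\tr TZ)\,e\big((\tau-i)(\tr TY^\sharp-\alpha)\big)
\]
is holomorphic on $\mathbf H_1$ and bounded on $\im\tau\ge1$. By subharmonicity on this half-plane, $\log|g(2i)|\le\int\log|g(x+i)|\,d\mathsf P(x)$. That is,
\[
\log|G(\rho_{2i}Z)|+2\pi\alpha\le\int_\R\log|G(\rho_{x+i}Z)|\,d\mathsf P(x).
\]
Finally, $\rho_{x+i}$ preserves $\det Y$, while $\rho_{2i}$ multiplies it by $2^j$, and $\frac j2\log2\le n$.
\end{proof}

\subsection{End of the proof}
Choose $b_\fc=t_\fc/t_*$. Then $\av\,b^d=1$, so $d\mu_b=\psi_b\,d\mu$ is a probability measure on $\cY$. On its support, $t_\fc\,y\ge t_*$. Proposition~\ref{cover} gives
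\begin{equation}\label{two}
\|E\psi_b\|_p+\|E\psi_{b/2}\|_p\ll1 .
\end{equation}
Put $H=\int_\R v\circ\rho_{x+i}\,d\mathsf P(x)$. By \eqref{jac}, each $\rho_{x+i}$ preserves $\mu_b$. So \eqref{unfold}, H\"older's inequality, Lemma~\ref{conc} and \eqref{two} give
\[
\int_\cY H\,d\mu_b=\int_\cX v\cdot E\psi_b\,d\mu\le\|v\|_{8d}\|E\psi_b\|_p\le C,
\]
with $C=C(n)$. Thus $H\le2C$ on a set of $\mu_b$-measure at least $\frac12$. On this set, Lemma~\ref{drop} shows that
\[
u\circ\rho_{2i}\le a-L,\qquad\text{where } L=\frac{2\pi t_*}k-n-2C .
\]
If $L\le0$ we are done. Otherwise let $\Omega=\{u\le a-L\}\subset\cX$. By \eqref{jac}, $\rho_{2i}$ carries $\mu_b$ to $2^d\psi_{b/2}\,d\mu$. Therefore, by \eqref{two} and Lemma~\ref{conc},
\[
\frac12\le2^d\int_\Omega E\psi_{b/2}\,d\mu\ll\mu(\Omega)^{1/(8d)}\ll L^{-1/(8d)}.
\]
Hence $L\ll1$, which means $t_*\ll k$. \qed

\section{Proof of Theorem~\ref{conv}: lower bounds}

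We count linear conditions, in the manner of \cite{tai}. By \cite[Cor.~3.5]{mumford}, for fixed $N\ge3$ and all large $k$ divisible by $n+1$,
\[
\dim S_k(\Gamma(N))\gg[\Gamma_n:\Gamma(N)]\,k^D .
\]
We claim that $\ord(F|_k\gamma_\fc)\ge kt_\fc$ can be enforced on $F\in S_k(\Gamma(N))$ by
\begin{equation}\label{cond}
\ll[P(\Z):P(N)]\,t_\fc^d\,k^D
\end{equation}
linear conditions. Summing over $\fc$ and using \eqref{index}, the total is $\ll[\Gamma_n:\Gamma(N)]k^D\,\av\,t^d$. This is less than the dimension if $c_n$ is small enough, which proves the theorem. It remains to show \eqref{cond}.

\subsection{The case $j=n$}
By reduction theory, the number of $\GL_n(\Z)$-classes of positive definite half-integral matrices with determinant at most $W$ is
\begin{equation}\label{classes}
\ll W^{(n+1)/2}.
\end{equation}
The indices $T$ of $F|_k\gamma_\fc$ have $NT$ half-integral. The vanishing of a coefficient depends only on the class of $T$ under the principal congruence subgroup $\mathscr U$ of level $N$ in $\GL_n(\Z)$. So $O([\GL_n(\Z):\mathscr U](Nkt_\fc)^D)$ conditions suffice. Since $[P(\Z):P(N)]=[\GL_n(\Z):\mathscr U]N^D$, this is \eqref{cond}.

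\subsection{The case $j=1$}
Put $r=n-1$, $D'=r(r+1)/2$ and $\mathcal G=\Sp_r(\Z/N\Z)$. Then $[P(\Z):P(N)]=2|\mathcal G|N^{2r+1}$.

Let $\phi_\ell(\tau,z)$, for $0<\ell\in N^{-1}\Z$, be the Fourier--Jacobi coefficients of $F|_k\gamma_\fc$. The function $\phi_\ell(\tau,Nz)$ is a Jacobi cusp form of weight $k$ and integral index $M=\ell N^2$, for $\Gamma^{(r)}(N)$ and the full integral Heisenberg group. We show that the space of these forms has dimension
\begin{equation}\label{jacobi}
\ll|\mathcal G|M^rk^{D'}.
\end{equation}
There are at most $Nkt_\fc$ indices $\ell<kt_\fc$, and $D'+n=D$. So \eqref{jacobi} implies \eqref{cond}.

Let $\phi$ be such a Jacobi form. For $\sigma\in\mathcal G$, take the theta decomposition \cite{ziegler}
\[
\phi|\sigma=\sum_{w\in(\Z/2M\Z)^r}h_{\sigma,w}(\tau)\,\vartheta_{M,w}(\tau,z),
\]
and let $h=(h_{\sigma,w})$. The function $\det(\im\tau)^{k-1/2}\|h(\tau)\|^2$ is $\Gamma_r$-invariant and tends to zero at infinity. It attains its maximum $K$ at a point $\tau_0$ of Siegel's fundamental domain. There $\im\tau_0\ge2\delta1_r$, for some $\delta=\delta(n)>0$.

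Suppose that all Fourier coefficients of $h$ whose index has trace at most $Bk$ vanish. The maximum principle on the complex line $\tau_0+\mathbf C\,1_r$ gives
\[
\|h(\tau_0)\|\le e^{-2\pi Bk\delta}\sup_{x\in\R}\|h(\tau_0+(x-i\delta)1_r)\|.
\]
Since $\det(\im\tau_0-\delta1_r)\ge2^{-r}\det\im\tau_0$, we get $K\le2^{rk}e^{-4\pi Bk\delta}K$. For $B=B(n)$ large this forces $\phi=0$.

The indices of $h_{\sigma,w}$ lie in one coset of $N^{-1}$ times the lattice of half-integral matrices. So $O((Nk)^{D'})$ of them have trace at most $Bk$. Multiplying $\sigma$ on the right by a translation multiplies the coefficients by roots of unity, so only $|\mathcal G|N^{-D'}$ values of $\sigma$ are needed. There are $(2M)^r$ values of $w$, and \eqref{jacobi} follows. \qed

\section{Arithmetic subgroups and applications}

\subsection{Proof of Theorem~\ref{sturm}}
Choose $\Gamma(N)\subset\Gamma$ and recall that $\Sp_n(\Q)=\Gamma_nP(\Q)$. If $\gamma_\fc=\sigma g$ with $\sigma\in\Gamma$ and $g\in P(\Q)$, put $\theta_\fc=\theta(g)$. Otherwise put $\theta_\fc=0$. This is well defined because $\theta$ is trivial on $\Gamma\cap P$ and on $P(\Z)$.

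Let $\varphi$ be the indicator function of $\{\theta_\fc\,y>1\}\subset\cY$. By \eqref{scale} and \eqref{radial},
\[
E\varphi(Z)=\#\{\sigma\in\Gamma/(\Gamma\cap P):y(\sigma^{-1}Z)>1\}.
\]
Unfolding over $\Gamma\backslash\hn$ shows that this function has mean $1/I_j(\Gamma)$. By \eqref{unfold} and \eqref{radial}, its mean is also $(\kappa/d)\,\av\,\theta_\fc^d$. Thus
\begin{equation}\label{width}
\av\,\theta_\fc^d\asymp I_j(\Gamma)^{-1}.
\end{equation}

Let $0\neq F\in M_k(\Gamma)$. By \eqref{scale}, $\ord(F|_k\gamma_\fc)\ge\theta_\fc\ord(F)$ for all $\fc$. Theorem~\ref{main} and \eqref{width} now give $\ord(F)\ll kI_j(\Gamma)^{1/d}$.

Conversely, by \eqref{width} we may apply Theorem~\ref{conv} with $t_\fc=t_0\theta_\fc$, for some $t_0\gg I_j(\Gamma)^{1/d}$. By \eqref{scale}, the resulting form $F$ has $\ord(F|_k\sigma)\ge kt_0$ for every $\sigma\in\Gamma$. The product $\prod_{\sigma\in\Gamma(N)\backslash\Gamma}F|_k\sigma$ is a non-zero form on $\Gamma$. By \eqref{super}, its order is at least $t_0$ times its weight. \qed

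\subsection{Proof of Corollary~\ref{poin}}
The Petersson product $\langle F,P_{T,\Gamma}\rangle$ is a non-zero multiple of $a_F(T)$; see \cite{klingen} or \cite[\S2]{das}. By Theorem~\ref{sturm}, a cusp form orthogonal to all $P_{T,\Gamma}$ in the range \eqref{range} is zero. So these series span.

Suppose that the translations in $\Gamma$ are $w\,\mathrm{Sym}_n(\Z)$, and let $\mathscr U$ be the image of $\Gamma\cap P$ in $\GL_n(\Z)$. Then $[P(\Z):\Gamma\cap P]=[\GL_n(\Z):\mathscr U]w^D$. The matrices $wT$ are half-integral, and indices in one $\mathscr U$-orbit give proportional series. By \eqref{classes}, the number of orbits in the range \eqref{range} is
\[
\ll[\GL_n(\Z):\mathscr U]\,w^Dk^DI_n(\Gamma)\ll[\Gamma_n:\Gamma]\,k^D .
\]
This proves the corollary. \qed

\subsection{Proof of Corollary~\ref{cone}}
The boundary divisors are indexed by $\cC$ for $j=1$, and the sections of $k\lambda$ are the forms in $M_k(\Gamma(N))$. After translation by $\gamma_\fc$, a local equation of $B_\fc$ is $e(z_{nn}/N)=0$. So $F$ vanishes along $B_\fc$ to order $N\ord_1(F|_k\gamma_\fc)$. The two assertions are now Theorems~\ref{conv} and~\ref{main}. \qed

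\begin{thebibliography}{BMS67}

\bibitem[AM09]{am} J. S. Athreya and G. A. Margulis, \emph{Logarithm laws for unipotent flows, I}, J. Mod. Dyn. \textbf{3} (2009).

\bibitem[BMS67]{bms} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem[BHV08]{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem[BPY16]{bpy} J. Breeding II, C. Poor and D. S. Yuen, \emph{Computations of spaces of paramodular forms of general level}, J. Korean Math. Soc. \textbf{53} (2016).

\bibitem[Das24]{das} S. Das, \emph{$L^\infty$-sizes of the spaces Siegel cusp forms of degree $n$ via Poincar\'e series}, arXiv:2406.19335.

\bibitem[Fre83]{freitag} E. Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.

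\bibitem[GK23]{gk} K. Golubev and A. Kamber, \emph{On Sarnak's density conjecture and its applications}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[JZ26]{jz} Y. Jiang and Q. Zhang, \emph{Nonvanishing of Siegel Poincar\'e series of arbitrary degree}, arXiv:2612.35334.

\bibitem[KY18]{ky} D. Kelmer and S. Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, arXiv:1802.09645.

\bibitem[KM96]{km} D. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996).

\bibitem[Kli90]{klingen} H. Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge Univ. Press, 1990.

\bibitem[KR90]{kr90} S. Kudla and S. Rallis, \emph{Poles of Eisenstein series and $L$-functions}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Israel Math. Conf. Proc. \textbf{3} (1990).

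\bibitem[KR94]{kr94} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. \textbf{140} (1994).

\bibitem[MW95]{mw} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[M\"ul00]{muller} W. M\"uller, \emph{On the singularities of residual intertwining operators}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Mum77]{mumford} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).

\bibitem[PY00]{py00} C. Poor and D. S. Yuen, \emph{Linear dependence among Siegel modular forms}, Math. Ann. \textbf{318} (2000).

\bibitem[PY15]{py15} C. Poor and D. S. Yuen, \emph{Paramodular cusp forms}, Math. Comp. \textbf{84} (2015).

\bibitem[RW15]{rw} O. K. Richter and M. Westerholt-Raum, \emph{Sturm bounds for Siegel modular forms}, Res. Number Theory \textbf{1} (2015).

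\bibitem[Stu87]{sturm} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987.

\bibitem[Tai82]{tai} Y.-S. Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982).

\bibitem[Zie89]{ziegler} C. Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989).

\end{thebibliography}

\end{document}
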